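\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathscr J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
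\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\err}{err}

\title{Constructible Approximate Extension in Sobolev Space for $p>n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a compactly supported Borel measure on $\R^n$. For $p>n$, Drake constructed a linear operator that splits each function in $L^{m,p}(\R^n)+L^p(d\mu)$ almost optimally and is built from functionals with boundedly overlapping supports. We construct such an operator for all $m\geq2$ and $\max\{1,n/2\}<p<\infty$. If $m=2$ or $n\leq2$, these are all the exponents $1<p<\infty$ for which $L^{m,p}(\R^n)$ consists of continuous functions. The same functionals give a formula for the seminorm of the sum space that involves no infimum. For sets of $N$ points we obtain extension operators of assisted bounded depth, whose assists have total size $O(N)$.
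\end{abstract}

\tableofcontents

\section{Introduction}

Let $L^{m,p}(\R^n)$ be the homogeneous Sobolev space with seminorm $\|\nabla^mF\|_{L^p}$. We assume $mp>n$, so that its elements are continuous. Let $\mu$ be a Borel measure on $\R^n$, which may be infinite on bounded sets. We write $\J(\mu)=L^{m,p}(\R^n)+L^p(d\mu)$, identify functions that agree $\mu$-a.e., and set
\[
\|f\|_{\J(\mu)}=\inf_{F\in L^{m,p}(\R^n)}\Big(\int|\nabla^mF|^p\,dx+\int|F-f|^p\,d\mu\Big)^{1/p}.
\]

\begin{Question}
Can a nearly optimal $F$ be produced by a linear operator that is as sparse as Whitney's? That is, can we use functionals of $f$ whose supports have bounded overlap, and only boundedly many of them at each point?
\end{Question}

\begin{Question}
Can $\|f\|_{\J(\mu)}$ be computed, up to a constant factor, from the same functionals?
\end{Question}

Drake \cite{Dr} answered both questions for $p>n$. Her proof uses the $(m-1)$-jets of Sobolev functions at individual points, which do not exist when $p\leq n$. We answer both questions for $p>n/2$.

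A linear functional $\omega$ on $\J(\mu)$ is \emph{supported in} a closed set $A$ if $\omega(f)=0$ whenever $f$ vanishes near $A$. Let
\[
K=\{x\in\R^n:\text{ every neighborhood of $x$ has infinite $\mu$-measure}\}.
\]
A continuous function that lies in $L^p(d\mu)$ near a point of $K$ vanishes at that point. So all $F\in L^{m,p}(\R^n)$ with $F-f\in L^p(d\mu)$ have the same restriction $f^*$ to $K$. Their derivatives of order $m$ therefore agree Lebesgue-a.e.\ on $K$, and we call the common value $\nabla^mf^*$.

In the theorems below, $m\geq2$ and $\max\{1,n/2\}<p<\infty$, and $C$ depends only on $m$, $n$ and $p$.

\begin{THM}\label{main}
Let $\mu$ be a compactly supported Borel measure on $\R^n$. There is a linear operator $T:\J(\mu)\to L^{m,p}(\R^n)$ with
\begin{equation}\label{bound}
\|\nabla^mTf\|_{L^p}+\|Tf-f\|_{L^p(d\mu)}\leq C\|f\|_{\J(\mu)}.
\end{equation}
There are also a countable family $\Omega$ of linear functionals, closed sets $A_\omega$, and functions $\Phi_\omega\in C^\infty(\R^n\setminus K)$ with the following properties.

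\textbf{(1)} The functional $\omega$ is supported in $A_\omega$, and $\Phi_\omega$ vanishes outside $A_\omega$. No point lies in more than $C$ of the sets $A_\omega$.

\textbf{(2)} On $K$ we have $Tf=f^*$. On $\R^n\setminus K$ we have the locally finite expansion
\[
Tf=\sum_{\omega\in\Omega}\omega(f)\,\Phi_\omega .
\]

\textbf{(3)} There are functionals $\psi_\ell$, each a linear combination of at most $C$ members of $\Omega$, such that $C^{-1}Mf\leq\|f\|_{\J(\mu)}\leq CMf$ for all $f\in\J(\mu)$, where
\[
Mf=\Big(\sum_\ell|\psi_\ell(f)|^p+\int_K|\nabla^mf^*|^p\,dx+\int|Tf-f|^p\,d\mu\Big)^{1/p}.
\]
\end{THM}

The formula in \cite[Theorem 1]{Dr} contains the trace seminorm of a Whitney field, which is itself an infimum. The integral over $K$ takes its place here, also when $p>n$. The next theorem says that $T$ is constructible in the sense of \cite[Theorem 3]{Dr}.

\begin{THM}\label{jets}
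By adding at most $C$ functionals supported at each point of $K$, we can enlarge $\Omega$ so that the following holds. For each $x\in\R^n$, the derivatives $\partial^\al Tf(x)$, $|\al|\leq m-2$, are linear functions of at most $C$ of the numbers $\omega(f)$. If $p>n$ or $x\notin K$, this also holds for $|\al|=m-1$.
\end{THM}

\begin{THM}\label{finite}
If $\mu$ is finite, the families $\Omega$ and $\{\psi_\ell\}$ in Theorem \ref{main} can be taken finite. If $\supp\mu$ consists of $N$ points, with masses in $(0,\infty]$, each family can be taken to have at most $CN$ members.
\end{THM}

For $E\subset\R^n$ let $L^{m,p}(E)$ be the space of restrictions to $E$, with the trace seminorm.

\begin{THM}\label{trace}
Every compact $E\subset\R^n$ admits a linear extension operator $T:L^{m,p}(E)\to L^{m,p}(\R^n)$ of norm at most $C$ with the structure described in Theorems \ref{main} and \ref{jets}, where $K=E$. Moreover $\|f\|_{L^{m,p}(E)}^p$ is comparable to $\sum_\ell|\psi_\ell(f)|^p+\int_E|\nabla^mf|^p\,dx$. If $E$ has $N$ points, the functionals in $\Omega$ have at most $CN$ nonzero coefficients in total, so $T$ has assisted bounded depth in the sense of \cite{FIL}.
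\end{THM}

One would like these theorems for all $p>\max\{1,n/m\}$. We reach that range when $m=2$ or $n\leq2$. \emph{We do not settle the exponents $n/m<p\leq n/2$}, which occur when $m,n\geq3$. Our induction needs the derivatives of order $m-2$ to be continuous.

\subsection{Background}

For $p>n$, Shvartsman \cite{Sh2} solved the decomposition problem for $m=1$, and Drake \cite{Dr} solved it for all $m$. Linear extension operators for $p>n$ are due to Israel \cite{Is} for $m=n=2$, and to Fefferman, Israel and Luli \cite{FIL} in general. The latter authors introduced assists, and showed in \cite{FIL2} that bounded depth cannot in general be achieved without them.

For $n/m<p\leq n$, work has centered on $L^{2,p}(\R^2)$. Special sets were treated in \cite{DFRS} and \cite{CI}, the second by means of the extension theorem for trees of Fefferman and Klartag \cite{FK}. Yang, Yuan and Zhao \cite{YYZ} recently constructed bounded linear extension operators for $L^{2,p}(\R^2)$, $1<p<2$, from arbitrary sets. For $N$ points they also found a trace formula with $O(N)$ functionals of depth at most six. That formula needs no assists, and in this respect it is stronger than ours. Their proof rests on an extension theorem for arbitrary weighted trees, found independently by Jiang and Luli \cite{JL}. The cases $n\geq3$ and $m\geq3$ are left open in \cite[Remark 1.7]{YYZ}.

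The tree operators of \cite{JL,YYZ} average over all the leaves below a vertex, so one data point enters the averages of unboundedly many scales. The main point of this paper is that averaging is compatible with bounded overlap. To our knowledge, the structure in Theorems \ref{main} and \ref{trace} is new for every $p\leq n$ that we cover. This includes $m=n=2$, and also $p=2$, where the existence of a linear operator is trivial.

We borrow several ideas. The induction on leading monomials goes back to Fefferman \cite{Fe}. Keystone cubes and the normalization of competitors come from \cite{Is,FIL}, and keystone points from \cite{Dr}. The use of the energy minimizer on a tree as a clock is the basis of \cite{JL,YYZ}, and \cite{YYZ} takes moving averages with respect to this clock. The induction on codimension in Section \ref{sec:doubling} is an $\ell^p$ form of Shvartsman's method for Lipschitz selections of affine subspaces \cite{Sh1}. Lemma \ref{patch} is a variant of Calder\'on's description of Sobolev spaces by maximal functions \cite{Ca}.

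\subsection{Overview of the Proof of Theorem \ref{main}}

We treat the Taylor coefficients of order at most $m-2$ one at a time. On a given cube, either the data determine the next coefficient in terms of the later ones, or a function of small energy lets us prescribe it. In the second case the cube is handled by induction. Finally we reach a Calder\'on--Zygmund decomposition above which all these coefficients are affine functions of the coefficients of order $m-1$.

The coefficients of order $m-1$ solve a vector-valued problem of first order (Section \ref{sec:first}). When $p\leq n$ they must be estimated by averaging over many scales. We split the averages so that boundedly many of them cross each cube, and join them by a partition of unity adapted to capacities on the dyadic tree. This solves the scalar problem. The vector-valued problem follows by induction on the rank of the constraints.

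\section{Notation and Further Theory}

\subsection{Notation}

Fix $q$ with $\max\{1,n/2\}<q<p$. Constants, including those implicit in $\lesssim$ and $\simeq$ and in the words ``boundedly many'', depend only on $m,n,p$ and on the constants in the hypotheses of the statement at hand.

We use the sup norm on $\R^n$ and half-open cubes. A cube $Q$ has center $x_Q$, sidelength $\de_Q$, volume $|Q|$ and concentric dilates $tQ$. The parent of a dyadic cube is $Q^+$. Two dyadic cubes are \emph{neighbors}, written $Q\lra Q'$, if $\frac12\leq\de_{Q'}/\de_Q\leq2$ and $20Q\cap20Q'\neq\emptyset$.

Let $\cP$ be the space of polynomials of degree at most $m-1$, and $\cM$ the set of multi-indices of order at most $m-1$. We order multi-indices first by $|\al|$ and then lexicographically. Thus $\al<\beta$ implies $\al+\gamma<\beta+\gamma$. For any polynomial $P$ put
\[
[P]_Q^\al=\de_Q^{|\al|}\partial^\al P(x_Q)/\al!,\qquad |P|_Q=\max_\al\big|[P]^\al_Q\big| .
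\]
Let $J_QF$ be the $L^2(Q)$-projection of $F$ onto $\cP$. We write $\langle g\rangle_{r,U}=(|U|^{-1}\int_U|g|^r)^{1/r}$ and
\[
\cE(F,f;U)=\Big(\int_U|\nabla^mF|^p\,dx+\int_U|F-f|^p\,d\mu\Big)^{1/p},\qquad \cE(F;U)=\cE(F,0;U).
\]
The problem is invariant under dilations if we multiply $\mu$ by the appropriate constant.

\subsection{Elementary Inequalities}

Since $2q>n$, the Poincar\'e and Morrey inequalities give, for $t\geq1$ and $r\in\{q,p\}$,
\begin{equation}\label{sob}
\max_{j\leq m}\de_Q^j\langle\nabla^j(F-J_QF)\rangle_{r,tQ}+\max_{j\leq m-2}\de_Q^j\sup_{tQ}|\nabla^j(F-J_QF)|\lesssim_t\de_Q^m\langle\nabla^mF\rangle_{r,tQ}.
\end{equation}
The right side also bounds $|J_QF-J_{Q'}F|_Q$ if $Q'\subset tQ$ and $\de_{Q'}\simeq\de_Q$. Let $Q'\subset Q$ be dyadic, with $\de_Q=1$. Summing over the cubes in between, we get
\begin{equation}\label{tele}
|\partial^\al(J_{Q'}F-J_QF)(x_{Q'})|\lesssim\|\nabla^mF\|_{L^p(Q)}\sum_{\de_{Q'}\leq2^{-l}\leq1}2^{-l(m-|\al|-n/p)}.
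\end{equation}
The sum is bounded for $|\al|\leq m-2$. For $|\al|=m-1$ it is $O(\de_{Q'}^{c-1})$ with some $c>0$.

For nonnegative numbers $a_Q$ indexed by dyadic cubes, let
\[
\|a\|=\big\|\sup_Qa_Q1_Q\big\|_{L^p}.
\]
A family $\cS$ of dyadic cubes is \emph{Carleson} if $\sum_{Q'\in\cS,\,Q'\subset Q}|Q'|\leq C|Q|$ for all dyadic $Q$.

\begin{lem}\label{seq}
\textbf{(a)} We have $\sup_Q|Q|a_Q^p\leq\|a\|^p\leq\sum_Q|Q|a_Q^p$. If $\cS$ is Carleson, then $\sum_{Q\in\cS}|Q|a_Q^p\lesssim\|a\|^p$.

\textbf{(b)} If $a_Q=\langle g\rangle_{q,tQ}$, then $\|a\|\lesssim_t\|g\|_{L^p}$. In particular, for any $a$, replacing $a_Q$ by $\max\{a_{Q'}:Q'\subset tQ,\ \de_{Q'}\geq\de_Q/t\}$ multiplies $\|a\|$ by at most $C(t)$.

\textbf{(c)} If $\cS$ is Carleson, then
$\sum_{Q\in\cS}|Q|\big(\sum_{Q'\in\cS,\,Q\subset tQ'}a_{Q'}\big)^p\lesssim_t\sum_{Q\in\cS}|Q|a_Q^p$.
\end{lem}

\begin{proof}
With $g=\sup a_Q1_Q$ we have $a_Q\leq\inf_Qg$. So (a) follows from the dyadic Carleson embedding theorem, and (b) from the maximal theorem. By (a), the left side of (c) is at most $C\|\sum a_{Q'}1_{tQ'}\|_p^p$. Pair this function with $h\in L^{p'}$, and use H\"older's inequality and the bound $\sum_{\cS}|Q'|\langle h\rangle_{1,tQ'}^{p'}\lesssim_t\|h\|_{p'}^{p'}$. This last bound follows from the same two theorems.
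\end{proof}

\begin{lem}[Linear selection]\label{sel}
Let $N$ be a seminorm on a product $X\times Y$ of vector spaces, with $\dim Y\leq D$. There is a linear map $\xi:X\to Y$ such that, for all $x$ and $y$,
\[
N(x,\xi x)\leq(D+1)N(x,y),\qquad N(0,y-\xi x)\leq(D+2)N(x,y).
\]
\end{lem}

\begin{proof}
Let $Y_0=\{y:N(0,y)=0\}$, and let $(y_i,y_i^*)$ represent an Auerbach basis of $Y/Y_0$. Extend each $y_i^*$ to $X\times Y$ with $|y_i^*|\leq N$, and put $\xi x=-\sum y_i^*(x,0)y_i$. Then $y-\xi x=\sum y_i^*(x,y)y_i$ modulo $Y_0$.
\end{proof}

\subsection{Systems of Assists}

The following scale-by-scale form of bounded overlap is stable under composition.

\begin{define}
A countable family of closed sets $A_i$ with \emph{ranges} $r_i>0$ is \emph{packed}, with constant $C$, if $\diam A_i\leq Cr_i$ and every cube of sidelength $\de$ meets at most $C$ of the sets with $r_i\geq\de$. A \emph{system of assists} is a family of functionals $\omega$, supported in sets $A_\omega$, such that $(A_\omega,r_\omega)$ is packed.

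A family $(\theta_Q)$ of linear maps on $\J(\mu)$, indexed by dyadic cubes, is \emph{local} if there is a system of assists such that each $\theta_Q(f)$ is a linear function of the numbers $\omega(f)$ with $x_Q\in A_\omega$ and $r_\omega\geq\de_Q$.
\end{define}

Packed sets have bounded overlap, and a union of boundedly many packed families is packed. We will often use that a cube of sidelength $\de$ contains the centers of boundedly many dyadic cubes of sidelength $\gtrsim\de$. Indeed, these centers are distinct points of a lattice of mesh $\simeq\de$.

\begin{lem}\label{bundle}
Let $(\theta_Q)$ be local and let $(V_j,s_j)$ be packed. Let $\zeta_j$ be a linear function of finitely many $\theta_Q$ with $x_Q\in V_j$, taking values in a space of bounded dimension. Then there is a system of assists such that each $\zeta_j$ is a linear function of the assists with $A_\omega\supset V_j$ and $r_\omega\geq s_j$.
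\end{lem}

\begin{proof}
Say that an old assist $\omega$ is linked to $j$ if it occurs in $\zeta_j$. Then $A_\omega\cap V_j\neq\emptyset$. By packing, a member of either family is linked to boundedly many members of the other family of equal or larger range.

Collect the terms of $\zeta_j$ with $r_\omega<s_j$. The coordinates of their sum are new assists of range $s_j$, whose set is the union of $V_j$ and these $A_\omega$. Keep each old assist $\omega$, but enlarge $A_\omega$ by all linked $V_j$ with $s_j\leq r_\omega$, and take the closure.

Up to closure, each set of the new system consists of a core of the same range, together with linked sets of at most that range. This gives the diameter bound. Suppose that such a set has range at least $\de$ and meets a cube $S$ of sidelength $\de$. Then either its core lies within $C\de$ of $S$, or one of its linked sets has range at least $\de$ and meets $3S$. Each alternative leaves boundedly many cores.
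\end{proof}

The construction creates no new ranges, and the new sets lie in the closure of the union of the old ones. As a special case, let $V_Q$ be the set of centers of the dyadic cubes of comparable size near $Q$, and let $s_Q=\de_Q$. These sets are packed. So a linear function of the $\theta_{Q'}$, with $Q'$ near $Q$ and of comparable size, again defines a local family.

\section{Structure of the Proof}

\subsection{Plan for the Proof}

For a dyadic cube $Q$, define a seminorm on $\J(\mu)\times\cP$ by
\[
N_Q(f,P)=\inf_{G\in L^{m,p}(10Q)}\Big\{\de_Q^{m-n/p}\cE(G,f;10Q)+|J_QG-P|_Q\Big\}.
\]
Let $\xi_Q:\J(\mu)\to\cP$ be the map given by Lemma \ref{sel}, where $X$ is the space of restrictions $f|_{10Q}$. Its coordinates are supported in $\Cl(10Q)$.

\begin{define}
A dyadic cube $Q$ is \emph{$C_0$-solvable} if there is a linear map $T_Q:\J(\mu)\times\cP\to L^{m,p}(2Q)$ with the following two properties. First,
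\begin{equation}\label{solv}
\de_Q^{m-n/p}\cE(T_Q(f,P),f;2Q)+|J_QT_Q(f,P)-P|_Q\leq C_0N_Q(f,P).
\end{equation}
Second, there is a system of assists with constant $C_0$, with $A_\omega\subset\Cl(10Q)$ and $r_\omega\leq\de_Q$, such that
\begin{equation}\label{form}
T_Q(f,P)=\sum_\omega\omega(f)\Phi_\omega+\Psi_Q(P)\quad\text{on }2Q\setminus K.
\end{equation}
Here the sum is locally finite, the functions $\Phi_\omega$ and $\Psi_Q(P)$ are smooth on $2Q\setminus K$, and $\Phi_\omega$ vanishes outside $A_\omega$.
\end{define}

\begin{prop}\label{all}
Every dyadic cube is $C$-solvable, with $C=C(m,n,p)$.
\end{prop}

Put $\Lambda=1000$. For dyadic cubes write $Q'\prec Q$ if $\Lambda Q'\subset\Lambda Q$. A family $\cO$ of dyadic cubes is \emph{closed} if $Q'\prec Q\in\cO$ implies $Q'\in\cO$. We call the cubes outside $\cO$ \emph{active}. The parent of an active cube is active.

A cube is \emph{light} if $\mu(\Lambda Q)\leq\de_Q^{n-mp}$. The light cubes form a closed family. By \eqref{sob} they are $C$-solvable, with $T_Q(f,P)=P$.

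\subsection{The Induction}

List the multi-indices of order at most $m-2$ as $0=\al_0<\al_1<\dots<\al_{k_*-1}$. Let $1\leq k\leq k_*$ and let $Q^\circ$ be a dyadic cube. A dyadic cube $Q$ is \emph{$k$-interior} to $Q^\circ$ if $3k\Lambda Q\subset10Q^\circ$. For $B\geq1$, we say that $Q^\circ$ satisfies $\mathbf H(k,B,\e,C_0)$ if the following hold.

\begin{description}
\item[(H1)] There is a closed family $\cO$ of $C_0$-solvable cubes which contains all light cubes.

\item[(H2)] There are distinct $\beta_1,\dots,\beta_r\in\{\al_1,\dots,\al_{k-1}\}$, with $r\geq0$, and functions $h_i\in L^{m,p}(10Q^\circ)$ with
\[
\cE(h_i;10Q^\circ)\leq\e\,\de_{Q^\circ}^{|\beta_i|-m+n/p}.
\]
For every active $k$-interior $Q$, the number $\de_Q^{-|\beta_i|}[J_Qh_i]^\al_Q$ is within $\e$ of $1$ if $\al=\beta_i$. Its modulus is at most $\e$ if $\al>\beta_i$, and at most $2B$ if $\al<\beta_i$.

\item[(H3)] Let $\cA$ be the set of multi-indices in $\cM$ of the form $\beta_i+\gamma$. For every active $k$-interior $Q$ and every $u\in L^{m,p}(3\Lambda Q)$,
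\[
\max_{\al\leq\al_{k-1}}|[J_Qu]^\al_Q|\leq B\Big(\max_{\al\in\cA\text{ or }\al>\al_{k-1}}|[J_Qu]^\al_Q|+\de_Q^{m-n/p}\cE(u;3\Lambda Q)\Big).
\]
\end{description}

The exponent $|\beta_i|-m+n/p$ is negative, so the energy bound in (H2) is inherited by smaller cubes. If $P\in\cP$ and the derivatives $\partial^\al P$, $\al\in\cA$, vanish at one point, then they vanish identically.

\begin{lem}[Main Lemma]\label{ML}
For each $k$ and $B$ there is $\e(k,B)>0$ such that every cube satisfying $\mathbf H(k,B,\e(k,B),C_0)$ is $C(k,B,C_0)$-solvable.
\end{lem}

We prove this in Section \ref{sec:ML} by downward induction on $k$.

\begin{proof}[Proof of Proposition \ref{all}]
Apply the Main Lemma with $k=1$, $r=0$ and $\cO$ the family of light cubes. If $Q$ is not light, then $\inf_{\Lambda Q}|u|\leq\de_Q^{m-n/p}\cE(u;\Lambda Q)$. Together with \eqref{sob}, this gives (H3) with a universal $B$.
\end{proof}

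\section{The Calder\'on--Zygmund Decomposition}\label{sec:CZ}

Let $\cO$ be a closed family containing the light cubes. Let $U$ be a cube which is a union of boundedly many dyadic cubes of a common sidelength $\de_*$, called the \emph{top nodes}. The other \emph{nodes} are the smaller dyadic cubes in $U$ whose parent is active. The nodes that belong to $\cO$ are the \emph{CZ cubes}. They are pairwise disjoint. Let $Z$ be the set of points of $U$ that lie in no CZ cube. No small dyadic cube containing such a point is light, so $Z\subset K$.

If $Q,Q'$ are CZ cubes and $20Q\cap20Q'\neq\emptyset$, then $Q\lra Q'$. Otherwise, say, $\de_{Q'}\leq\de_Q/4$. Then $(Q')^+\prec Q$, although $(Q')^+$ is active. In particular the cubes $20Q$ have bounded overlap.

For each dyadic $Q$ fix a standard nonnegative bump, equal to $1$ on $Q$ and supported in the interior of $2Q$. Normalizing the bumps of the CZ cubes gives a locally finite partition of unity $(\varphi_Q)$ on $U\setminus Z$, with $|\nabla^j\varphi_Q|\lesssim\de_Q^{-j}$ for $j\leq m$.

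\begin{lem}[Patching]\label{patch}
Let $R_Q\in\cP$ be given for each node, and $F_Q\in L^{m,p}(2Q)$ for each CZ cube. Suppose that $\|a\|<\infty$ and
\begin{align*}
|R_Q-R_{Q'}|_Q&\leq\de_Q^ma_Q&&\text{for nodes }Q\lra Q',\\
|J_QF_Q-R_Q|_Q+\de_Q^m\langle\nabla^mF_Q\rangle_{p,2Q}&\leq\de_Q^ma_Q&&\text{for CZ cubes }Q.
\end{align*}
Put $F=\sum\varphi_QF_Q$ on $U\setminus Z$. For $x\in Z$ let $F(x)=\lim R_Q(x)$ as the node $Q$ shrinks to $x$. Then $F$ is continuous, $F\in L^{m,p}(U)$, and $\|\nabla^mF\|_{L^p(U)}\lesssim\|a\|$. Moreover $|J_QF-R_Q|_Q\leq\de_Q^ma'_Q$ for all nodes, with $\|a'\|\lesssim\|a\|$.
\end{lem}

\begin{proof}
The limit exists because $\de_Q^ma_Q\leq\de_Q^{m-n/p}\|a\|$. Let $a^*_Q=\max_{Q'\lra Q}a_{Q'}$ and $g=\sup a_Q^*1_Q$, so that $\|g\|_p\lesssim\|a\|$.

Add to $\cO$ all cubes of sidelength at most $2^{-j}$. The new family is closed. Its CZ cubes are nodes of the old family, and they partition $U$. Put $F_Q=R_Q$ for those which are not old CZ cubes, and let $F^j$ be the resulting patched function. On each CZ cube $Q$ of the new family, \eqref{sob} and the Leibniz rule give
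\[
\sup_Q|F^j-R_Q|+\de_Q^m\langle\nabla^mF^j\rangle_{p,Q}\lesssim\de_Q^ma_Q^*.
\]
Thus $\|\nabla^mF^j\|_{L^p(U)}\lesssim\|a\|$, the $F^j$ are uniformly bounded, and $F^j\to F$ pointwise. Weak compactness and Morrey's inequality give the first assertions.

For a node $Q$ and $x\in Q$, summing over the nodes between $x$ and $Q$ gives $|F(x)-R_Q(x)|\lesssim\de_Q^mg(x)$. So we can take $a'_Q=C\langle g\rangle_{1,Q}$.
\end{proof}

\section{Further Constraints on Competitors}

We use the functions $h_i$ to remove the coefficients indexed by $\cA$ from any competitor.

\begin{lem}\label{gauge}
There is $\e^*(B)>0$ with the following property. Assume (H1) and (H2) with $\e\leq\e^*(B)$. Let $U$ be as in Section \ref{sec:CZ}, with $k$-interior top nodes, and let $U^*$ be the union of their $100$-fold dilates. For $F\in L^{m,p}(U^*)$ put
\[
X=\|\nabla^mF\|_{L^p(U^*)}+\de_*^{n/p-m}\max\big\{|[J_QF]_Q^\al|:\al\in\cA,\ Q\text{ a top node}\big\}.
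\]
Then there is $u\in L^{m,p}(U)$, depending linearly on $F$, such that $\cE(u;U)+\de_*^{n/p-m}\sup_U|u|\lesssim X$ and
\[
|[J_Q(F-u)]^\al_Q|\leq\de_Q^ma_Q\quad(\al\in\cA,\ Q\text{ a node}),\qquad\|a\|\lesssim X.
\]
\end{lem}

\begin{proof}
Rescale so that $\de_*=1$. Then $\cE(h_i;U^*)\leq\e$. Write $d_i=|\beta_i|$, so $1\leq d_i\leq m-2$. Let $\cA_i$ consist of those $\beta_i+\gamma\in\cM$ which are not of the form $\beta_j+\gamma'$ with $j<i$. These sets partition $\cA$. Let $W_i$ be the span of the monomials $y^\gamma$ with $\beta_i+\gamma\in\cA_i$. A divisor of such a monomial is again one, so $W_i$ is translation invariant.

Let $Q$ be an active node. Write $g_i\in W_i$ as
\[
g_i(y)=\de_Q^{-d_i}\sum_\gamma c_{\beta_i+\gamma}\big((y-x_Q)/\de_Q\big)^\gamma,
\]
and consider the map $c\mapsto([\sum_ig_iJ_Qh_i]^\al_Q)_{\al\in\cA}$. By (H2), its matrix is entrywise within $\e$ of a triangular matrix with unit diagonal and entries bounded by $2B$. For small $\e$ its inverse is bounded. Choose $g_{i,Q}\in W_i$ so that $S_Q=\sum_ig_{i,Q}J_Qh_i$ satisfies $[S_Q]^\al_Q=[J_QF]^\al_Q$ for $\al\in\cA$. Let $R_Q$ be the Taylor polynomial of $S_Q$ of degree $m-1$ at $x_Q$. Then
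\begin{equation}\label{coh}
\partial^\al(J_QF-R_Q)\equiv0\qquad(\al\in\cA).
\end{equation}

For the moment consider only active nodes above a fixed sidelength, so that the following quantities are finite:
\[
t_Q=\max_{i,\ Q'\lra Q}\de_Q^{d_i-m}|g_{i,Q}-g_{i,Q'}|_Q,\qquad
s_Q=\max_{|\al|\geq m}|\partial^\al S_Q(x_Q)|,\qquad \Gamma=\sup_{i,Q}|g_{i,Q}|_Q .
\]
Put $b_Q=\sum_i\langle\nabla^mh_i\rangle_{q,100Q}$, so that $\|b\|\lesssim\e$. We have $|S_Q-R_Q|_Q\lesssim\de_Q^ms_Q$ and
\begin{equation}\label{diff}
\sum_i(g_{i,Q}-g_{i,Q'})J_Qh_i=S_Q-S_{Q'}+\sum_ig_{i,Q'}(J_{Q'}h_i-J_Qh_i).
\end{equation}
Since $g_{i,Q}-g_{i,Q'}\in W_i$, the bound for the inverse matrix and \eqref{coh} give
\begin{equation}\label{tbound}
\|t\|\lesssim X+\|s\|+\e\Gamma .
\end{equation}

At active top nodes $|g_{i,Q}|_Q\lesssim X$. We now sum over ancestors. Since $m-d_i\geq2>n/p$, we get $\Gamma\lesssim X+\|t\|$. Write $(It)_Q=\sum_{Q'\supset Q}\de_{Q'}t_{Q'}$. Since $\deg g_{i,Q}\leq m-1-d_i$, the same summation gives
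\[
|\partial^\gamma g_{i,Q}(x_Q)|\lesssim X+(It)_Q\quad\text{for all }\gamma,\qquad
|\partial^\al J_Qh_i(x_Q)|\lesssim\e+(Ib)_Q\quad\text{for }|\al|>d_i .
\]
In a derivative of $S_Q$ of order at least $m$, more than $d_i$ derivatives fall on $J_Qh_i$. Hence
\[
s_Q\lesssim(X+(It)_Q)(\e+(Ib)_Q).
\]
The function $\sum_{\de_Q=2^{-l}}t_Q1_Q$ has $L^{2p}$ norm at most $2^{ln/(2p)}\|t\|$. As $2p>n$, it follows that $\|\sup(It)_Q1_Q\|_{2p}\lesssim\|t\|$, and likewise for $b$. H\"older's inequality gives $\|s\|\lesssim\e(X+\|t\|)$. For small $\e$, \eqref{tbound} now yields $\|t\|+\|s\|+\Gamma\lesssim X$. By monotone convergence this holds with all active nodes included.

By \eqref{diff} and $|J_Qh_i|_Q\lesssim\de_Q^{d_i}$, active neighbors satisfy
\[
|R_Q-R_{Q'}|_Q\lesssim\de_Q^m(t_Q+s_Q+s_{Q'}+\Gamma b_Q).
\]
We apply Lemma \ref{patch}. At top nodes we use the zero polynomial and the zero function. At any other node $Q$ we use $R_{Q^+}$, and if $Q$ is a CZ cube we use
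\[
F_Q=\sum_ig_{i,Q^+}h_i=S_{Q^+}+\sum_ig_{i,Q^+}(h_i-J_{Q^+}h_i).
\]
By \eqref{sob}, the hypothesis on $F_Q$ holds with $a_Q\lesssim s_{Q^+}+\Gamma\sum_i\langle\nabla^mh_i\rangle_{p,5Q}$. These numbers have norm $\lesssim X$, by the bounded overlap of the cubes $5Q$.

Let $u$ be the patched function. It vanishes on $Z$, because $|R_Q|_Q\lesssim\Gamma\de_Q$. Off $Z$ we have $|u|\lesssim\Gamma\sum|h_i|$, so $\|u\|_{L^p(U,d\mu)}\lesssim X$. The remaining assertions follow from Lemma \ref{patch}, \eqref{sob} and \eqref{coh}.
\end{proof}

\section{Optimal Leading Coefficients}\label{sec:first}

In this section $\cS$ is a Carleson family of dyadic cubes in a bounded set, and $\gamma_Q=\de_Q^{n-p}$. All sums run over cubes of $\cS$. Some of the cubes are called \emph{anchored}, and we assume:
\begin{equation}\label{geo}
\begin{gathered}
\text{if $Q\in\cS$ is not anchored, then every $Q'\in\cS$ with}\\
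\text{$Q'\subset200Q$ and $\de_{Q'}\in\{\de_Q,\de_Q/2\}$ has its parent in $\cS$.}
\end{gathered}
\end{equation}
Vectors in $\R^d$ carry the Euclidean norm, and constants may depend on $d$.

\begin{prop}\label{first}
Let $\mathbf A_Q$ be matrices with $d$ columns, of bounded size and norm. Let $(b_Q)$ and $(\bar w_Q)$ be local families. For $w=(w_Q)_{Q\in\cS}$ in $\R^d$, put
\[
\mathcal C(w,f)=\sum_{Q\lra Q'}\gamma_Q|w_Q-w_{Q'}|^p+\sum_Q\gamma_Q|\mathbf A_Qw_Q-b_Q(f)|^p+\sum_{Q\text{ anchored}}\gamma_Q|w_Q-\bar w_Q(f)|^p .
\]
There is a local family $w_Q(f)$ such that $\mathcal C(w(f),f)\lesssim\mathcal C(v,f)$ for all $f$ and $v$.
\end{prop}

The proof rests on the following scalar statement.

\begin{lem}\label{scalar}
Let $0\leq\sigma_Q\leq\gamma_Q$, with $\sigma_Q=\gamma_Q$ for anchored $Q$. There are finitely supported probability measures $\nu_\iota$ on $\{Q:\sigma_Q>0\}$, and numbers $\phi_\iota(Q)\geq0$ with $\sum_\iota\phi_\iota(Q)=1$, such that the following hold.

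\textbf{(a)} There is a packed family $(V_\iota,s_\iota)$ such that $x_Q\in V_\iota$ and $\de_Q\leq s_\iota$ whenever $\nu_\iota(Q)+\phi_\iota(Q)>0$.

\textbf{(b)} Given $v_Q\in\R^d$ and $e_Q\geq0$, put
\[
\err_\iota(Q)=\int(|v_Q-v_{Q'}|+e_{Q'})\,d\nu_\iota(Q'),\qquad\err(Q)=\sum_\iota\phi_\iota(Q)\err_\iota(Q),
\]
and $\Delta_Q=\max_{Q'\lra Q}|v_Q-v_{Q'}|$. Then
\begin{multline*}
\sum_Q\sigma_Q\err(Q)^p+\sum_{Q\lra Q'}\gamma_Q\Big(\sum_\iota|\phi_\iota(Q)-\phi_\iota(Q')|\big(\err_\iota(Q)+\err(Q)\big)\Big)^p\\
\lesssim\sum_Q(\gamma_Q\Delta_Q^p+\sigma_Qe_Q^p).
\end{multline*}
\end{lem}

We prove the lemma in the next three subsections. Denote the last sum by $\cD$, and its part over a subfamily $\mathcal F$ by $\cD(\mathcal F)$.

\subsection{Capacities}

Make $\cS$ into a forest by joining $Q$ to $Q^+$ when both lie in $\cS$. Ancestors and children, and sums and products over nested cubes, refer to this forest. Let $\cT(S)$ be the subtree with top $S$. The \emph{level} of $Q$ is $-\log_2\de_Q$.

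Let $c_S^j$ be the minimum of $\sum(\gamma_Q|t_Q-t_{Q^+}|^p+\sigma_Q|t_Q|^p)$ over real numbers $t_Q$, where $t_{S^+}=1$ and the sum is over $Q\in\cT(S)$ of level at most $j$. As $j\to\infty$ it increases to a limit $c_S\leq\gamma_S$, and
\[
c_Q=\min_t\big(\gamma_Q|1-t|^p+\bar c_Q|t|^p\big),\qquad\bar c_Q=\sigma_Q+\sum_{Q'\text{ child of }Q}c_{Q'} .
\]
Write the minimizer as $1-\ka_Q$. Then
\begin{equation}\label{kappa}
c_Q=\gamma_Q\ka_Q^{p-1}=\bar c_Q(1-\ka_Q)^{p-1}.
\end{equation}
Since $\bar c_Q\leq(1+2^p)\gamma_Q$, we have $1-\ka_Q\geq\eta$ for some $\eta=\eta(p)>0$. For anchored cubes $\ka_Q\geq1/2$. If $c_Q>0$, the same is true for all ancestors of $Q$.

Fix $S$ with $c_S>0$. For $Q\in\cT(S)$ put
\[
\tau(S,Q)=\prod_{Q\subsetneq Q'\subset S}(1-\ka_{Q'}),\qquad
\theta_Q=\frac{c_Q\tau(S,Q)^{p-1}}{c_S},\qquad
\theta^\circ_Q=\frac{\sigma_Q\big((1-\ka_Q)\tau(S,Q)\big)^{p-1}}{c_S}.
\]
By \eqref{kappa} these numbers form a unit flow: $\theta_S=1$, and $\theta_Q$ equals $\theta_Q^\circ$ plus the sum of $\theta_{Q'}$ over the children of $Q$. Iterating the formula for $c_Q$ in $\cT(S)$ gives
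\begin{equation}\label{energy}
c_S=\sum_{\text{level}\leq j}\big(\gamma_Q\ka_Q^p+\sigma_Q(1-\ka_Q)^p\big)\tau(S,Q)^p+\sum_{\text{level}=j+1}c_Q\tau(S,Q)^p .
\end{equation}
The first sum is at least $c_S^j$, so the second tends to $0$ as $j\to\infty$. By \eqref{kappa}, \eqref{energy} and H\"older's inequality,
\begin{equation}\label{flow}
\sum_{Q\in\mathcal F}(\theta_Q\Delta_Q+\theta_Q^\circ e_Q)\leq c_S^{-1/p}\cD(\mathcal F)^{1/p}\qquad(\mathcal F\subset\cT(S)).
\end{equation}

Put $\lambda_Q=\gamma_Q\ka_Q^p+\sigma_Q$. For $0<\tau\leq1$ and $y_Q\geq0$ we have
\begin{equation}\label{hardy}
\sum_{Q:\,\tau(S,Q)\geq\tau}\lambda_Q\lesssim_\tau c_S,\qquad
\sum_Q\lambda_Q\Big(\sum_{S:\,\tau(S,Q)\geq\tau}y_S\Big)^p\lesssim_\tau\sum_S\gamma_Sy_S^p .
\end{equation}
The first bound follows from \eqref{energy}. In the inner sum of the second, the numbers $\ka_S$ add up to at most $1+\log(1/\tau)$, and they are positive if $\lambda_Q>0$. By H\"older's inequality, the $p$th power of the inner sum is at most $C(\tau)\sum y_S^p\ka_S^{1-p}$. Now exchange the sums, and use the first bound and \eqref{kappa}.

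\subsection{Averages with Bounded Overlap}

Here we consider only cubes with $c_Q>0$. Fix $\tau_0\in(0,1)$ with $16^p\tau_0^{p-1}\leq1/2$. The roots of the forest are \emph{stopping cubes}. For a stopping cube $S$ let
\[
\cG(S)=\{Q\in\cT(S):\tau(S,Q)>\tau_0\}.
\]
The maximal cubes of $\cT(S)\setminus\cG(S)$ are the \emph{successors} of $S$, and they too are stopping cubes. For the flow from $S$,
\[
\sum_{Q\in\cG(S)}\theta_Q^\circ+\sum_{S'\text{ successor}}\theta_{S'}=1,
\]
because the flow still in $\cG(S)$ at level $j+1$ is at most $(\tau_0c_S)^{-1}$ times the last sum in \eqref{energy}.

To keep all supports finite, we declare some stopping cubes \emph{terminal}. The roots are terminal. If $S$ is terminal, choose $j(S)$ with $c_S^{j(S)}\geq c_S/2$, and let $\cT'(S)$ be the part of $\cT(S)$ of level at most $j(S)$. The maximal stopping cubes in $\cT(S)\setminus\cT'(S)$ are also terminal. The sets $\cT'(S)$ are disjoint, and every infinite sequence of successors contains terminal cubes.

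We give each stopping cube $S$ two probability measures. The measure $\nu^0_S$ is for use near $S$, while $\nu^1_S$ is reserved for a larger cube. Apply the first of the following rules that fits.
\begin{enumerate}
\item[(i)] If $S$ is terminal, both measures are given by the masses $\theta^\circ$ for the problem truncated at level $j(S)$.
\item[(ii)] If $\sum_{\cG(S)}\theta^\circ_Q>1/2$, both are the normalized restriction of $\theta^\circ$ to a finite subset of $\cG(S)$ of mass at least $1/8$.
\item[(iii)] If some successor $S'$ has $\theta_{S'}\geq1/8$, choose one and put $\nu_S^i=\nu_{S'}^i$ for $i=0,1$.
\item[(iv)] Otherwise there are disjoint finite sets $\mathcal B_0,\mathcal B_1$ of successors, each of $\theta$-mass at least $1/8$. Let $\nu_S^i$ be the normalization of $\sum_{S'\in\mathcal B_i}\theta_{S'}\nu^1_{S'}$.
\end{enumerate}
By K\"onig's lemma, the recursion starting at any $S$ is finite.

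The indices $\iota$ are the maximal chains of stopping cubes joined by rule (iii); a chain may consist of one cube. Let $\nu_\iota$ be the common measure $\nu_S^0$ of the chain, and $s_\iota$ the sidelength of its largest cube.

Each $\nu^0_S$ occurs only in the recursion for the chain of $S$. Each $\nu^1_{S'}$ is used by at most one of the two measures of the predecessor of $S'$. By induction from the root, at most two of the recursions defining the $\nu_\iota$ pass through a given stopping cube. Suppose $s_\iota\geq\de_Q$ and $\nu_\iota$ charges a subcube of $Q$. Then its recursion passes through the smallest stopping cube containing $Q$, or through the terminal cube $S$ with $Q\in\cT'(S)$. Hence
\begin{equation}\label{cross}
\text{for each dyadic $Q$, at most four $\nu_\iota$ with $s_\iota\geq\de_Q$ charge a subcube of $Q$.}
\end{equation}

Now put
\[
E_S=\max_{i=0,1}\int\Big(e_Q+\sum_{Q\subset Q'\subset S}\Delta_{Q'}\Big)d\nu_S^i(Q).
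\]
Under rule (i), the truncated form of \eqref{flow} gives $c_SE_S^p\leq2\cD(\cT'(S))$. Under the other rules,
\[
E_S\leq8\sum_{Q\in\cG(S)}(\theta_Q\Delta_Q+\theta^\circ_Qe_Q)+8\sum_{S'}\theta_{S'}E_{S'},
\]
where $S'$ runs over the chosen successors. Since $\tau(S,S')\leq\tau_0$, we have $\sum\theta_{S'}^{p'}c_{S'}^{1-p'}\leq\tau_0c_S^{1-p'}$. So \eqref{flow} and H\"older's inequality give
\[
c_SE_S^p\leq16^p\cD(\cG(S))+\tfrac12\sum_{S'}c_{S'}E_{S'}^p .
\]
Iterating along the finite recursion and then summing over $S$, we obtain
\begin{equation}\label{ES}
\sum_Sc_SE_S^p\lesssim\cD .
\end{equation}

\subsection{Partition of Unity}

Let $\chi_R$ be a $C/\de_R$-Lipschitz function with values in $[0,1]$, equal to $1$ on $9R$ and to $0$ off $11R$. For $Q,R\in\cS$ with $\de_R\geq\de_Q$, put
\[
\rho_R(Q)=\ka_R\chi_R(x_Q)\Big(1-2\sum_{\de_Q\leq\de_{R'}<\de_R}\ka_{R'}\chi_{R'}(x_Q)\Big)_+ .
\]
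Put $\rho_R(Q)=0$ if $\de_R<\de_Q$. By \eqref{geo}, $Q$ or one of its ancestors is anchored, and that cube has $\ka\geq1/2$. Comparing with $\int(1-2t)_+\,dt$, we get $1/4\leq\sum_R\rho_R(Q)\leq C$.

Let $\ell(Q)\geq\de_Q$ be the largest dyadic length with
\[
\sum_{\de_Q\leq\de_{R}<\ell(Q)}\ka_{R}\chi_{R}(x_Q)<1/2 .
\]
The dyadic cubes containing $Q$ of sidelength at most $\ell(Q)$ lie in $\cS$, and those of sidelength less than $\ell(Q)$ are not anchored. Define the \emph{window}
\[
\cW(Q)=\{R\in\cS:\ x_Q\in100R,\ \de_Q/2\leq\de_R\leq\ell(Q)\}.
\]
It contains every $R$ with $\rho_R(Q)>0$. With $\tau_1=\eta^4/2$, we claim:
\begin{equation}\label{window}
\begin{gathered}
\text{if $Q$ is not anchored and $R\in\cW(Q)$, then $R\in\cT(\hat R)$}\\
\text{for a cube $\hat R$ of sidelength $\ell(Q)$, and $\tau(\hat R,R)\geq\tau_1$.}
\end{gathered}
\end{equation}
The cube $\hat R$ exists by repeated use of \eqref{geo}. An ancestor $R'$ at least four levels above $R$ has $\chi_{R'}(x_Q)=1$. So the numbers $\ka_{R'}$ for such $R'\subsetneq\hat R$ add up to less than $1/2$. At most four other factors occur in $\tau(\hat R,R)$, and each is at least $\eta$. This proves \eqref{window}.

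If $\ka_R>0$, let $S(R)$ be the \emph{largest} stopping cube $S$ with $R\in\cT(S)$ and $\tau(S,R)\geq\tau_0\tau_1$. Define
\[
\phi_\iota(Q)=\sum_{R:\,S(R)\in\iota}\rho_R(Q)\Big/\sum_R\rho_R(Q).
\]

\begin{proof}[Proof of Lemma \ref{scalar}(a)]
Fix a dyadic cube $Q_1$. We claim that boundedly many $\iota$ with $s_\iota\geq\de_{Q_1}$ have $\phi_\iota(Q)>0$ for some $Q\subset Q_1$. Take such $\iota$ and $Q$, and a cube $R$ with $\rho_R(Q)>0$ and $S(R)\in\iota$. Note that for any $R'$, boundedly many stopping cubes $S$ satisfy $\tau(S,R')\geq\tau_0\tau_1$.

Suppose $\de_R\leq\de_{Q_1}$. Let $R'\supset R$ be the dyadic cube of sidelength $\de_{Q_1}$. There are boundedly many possible $R'$. If $S(R)\supset R'$, there are boundedly many possible $S(R)$ by the note. Otherwise the chain $\iota$ contains the smallest stopping cube containing $R'$.

Suppose $\de_R>\de_{Q_1}$. Fix a cube $Q^*\subset Q_1$ in $\cS$ with $\ell(Q^*)$ maximal. Then $Q^*$ is not anchored and $R\in\cW(Q^*)$. There are boundedly many possible $\hat R$ in \eqref{window}. The smallest stopping cube $S\supset\hat R$ has $\tau(S,R)\geq\tau_0\tau_1$. So $S(R)\supset\hat R$, and the note applies again. This proves the claim.

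Let $V_\iota$ be the closure of the set of centers $x_Q$ with $\nu_\iota(Q)+\phi_\iota(Q)>0$. Then $\diam V_\iota\lesssim s_\iota$. Apart from boundedly many larger cubes, a dyadic cube with center in $Q_1$ lies in $Q_1$. We apply the claim and \eqref{cross} to $Q_1$ and to those larger cubes. This shows that $(V_\iota,s_\iota)$ is packed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scalar}(b)]
If $\ka_R>0$, put $E'_R=E_{S(R)}+\sum_{R\subset R'\subset S(R)}\Delta_{R'}$; otherwise put $E'_R=0$. Let $\zeta_R=\Delta_R+\ka_RE'_R$. By \eqref{hardy} and \eqref{ES}, $\sum\gamma_R\zeta_R^p\lesssim\cD$.

Let $\zeta^*_R$ be the sum of $\zeta_{R'}$ over $R'\subset500R$ with $\de_{R'}\in\{\de_R,2\de_R\}$. Let $\Theta_R$ be the sum of $\zeta_S^*$ over all $S$ with $\tau(S,R)\geq\tau_1$. By \eqref{hardy},
\begin{equation}\label{Theta}
\sum_R\lambda_R\Theta_R^p\lesssim\cD .
\end{equation}
For $R\in\cW(Q)$ we have
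\begin{equation}\label{up}
\sum_{R'\in\cW(Q),\ \de_{R'}\geq\de_R}\zeta_{R'}\leq\Theta_R .
\end{equation}
This follows from \eqref{window} if $Q$ is not anchored. If $Q$ is anchored, then $\ell(Q)=\de_Q$ and the term $\zeta^*_R$ suffices.

Suppose $\rho_R(Q)>0$ and $S(R)\in\iota$. Then $R$ is a neighbor of the dyadic cube of the same size containing $Q$. Hence
\begin{equation}\label{err}
\err_\iota(Q)\leq E_R'+\sum_{R'\in\cW(Q)}\Delta_{R'},\qquad\text{and so}\qquad\err(Q)\lesssim\sum_{R\in\cW(Q),\ \de_R\geq\de_Q}\zeta_R\leq\Theta_Q .
\end{equation}
Here only cubes containing $Q$ are needed in the first sum. By \eqref{Theta}, $\sum\sigma_Q\err(Q)^p\lesssim\cD$.

Now let $Q\lra Q'$. Let $Q^*$ be the one of these two cubes with the larger $\ell$, and put
\[
\cW=\cW(Q^*),\qquad\varkappa=\sum_{R\in\cW}\ka_R\,\de_Q/\de_R .
\]
The window $\cW$ contains all cubes that contribute to a nonzero $\rho_R(Q)$ or $\rho_R(Q')$. It also contains the cubes needed in \eqref{err} for $Q$ and for $Q'$. From the definition of $\rho_R$,
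\[
|\rho_R(Q)-\rho_R(Q')|\lesssim\ka_R\,\de_Q/\de_R+\varkappa\,\ka_R\chi_R(x_{Q^*})\qquad(R\in\cW).
\]
The sum of the right side over $\cW$ is $\lesssim\varkappa$. Therefore, by \eqref{err},
\begin{align*}
\sum_\iota|\phi_\iota(Q)-\phi_\iota(Q')|\big(\err_\iota(Q)+\err(Q)\big)
&\lesssim\sum_{R\in\cW}\frac{\de_Q}{\de_R}\zeta_R+\sum_{R,R'\in\cW}\frac{\de_Q}{\de_R}\ka_R\zeta_{R'}\\
&\lesssim\sum_{R\in\cW}\frac{\de_Q}{\de_R}\big(\zeta_R+\ka_R\Theta_R\big).
\end{align*}
In the double sum we used \eqref{up} for $\de_{R'}\geq\de_R$, and summed a geometric series in $R$ for $\de_{R'}<\de_R$.

Raise this to the power $p$, multiply by $\gamma_Q$ and sum. By Lemma \ref{seq}(c), the result is at most $C\sum\gamma_R(\zeta_R+\ka_R\Theta_R)^p$. This is $\lesssim\cD$ by \eqref{Theta}.
\end{proof}

\subsection{Induction on the Rank}\label{sec:doubling}

A \emph{constraint of rank $j$} is a pair $(\Pi,z)$, where $\Pi$ is an orthogonal projection of rank $j$ in $\R^d$ and $z$ lies in its range. Its \emph{defect} at $w$ is $|\Pi w-z|$. The nearest point to $w$ with zero defect is $\pi w=w-\Pi w+z$.

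\begin{lem}\label{pair}
Let $(\Pi,z)$ and $(\Pi',z')$ have rank $j$. There are at most $d-j$ constraints $(\Pi_i,z_i)$ of rank $j+1$, and numbers $s_i\in(0,1]$, such that for all $v$ and $w$,
\begin{align*}
\sum_is_i|\Pi_iv-z_i|&\lesssim|\Pi v-z|+|\Pi'v-z'|,\\
|\pi w-\pi'w|&\lesssim\sum_is_i|\Pi_iw-z_i|+|\Pi v-z|+|\Pi'v-z'| .
\end{align*}
Here $\Pi_i$ and $s_i$ depend only on $\Pi,\Pi'$, and $z_i$ is linear in $(z,z')$.
\end{lem}

\begin{proof}
Let $\Pi'(I-\Pi)=\sum s_i\,e_i'\otimes e_i$ be a singular value decomposition, with $s_i>0$ and $e_i\in\ker\Pi$. Put
\[
\Pi_i=\Pi+e_i\otimes e_i,\qquad z_i=z+s_i^{-1}\langle e_i',z'-\Pi'z\rangle e_i .
\]
Then $s_i\langle e_i,v-z_i\rangle=\langle e_i',(\Pi'v-z')-\Pi'(\Pi v-z)\rangle$, which gives the first bound.

Since the ranks are equal, $(I-\Pi')\Pi$ and $\Pi'(I-\Pi)$ have the same norm. Their difference is $\Pi-\Pi'$, so $|(\Pi'-\Pi)y|\lesssim\sum s_i|\Pi_iy|$ for all $y$. Apply this in the identity $\pi w-\pi'w=\pi v-\pi'v+(\Pi'-\Pi)(w-v)$, and use the first bound.
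\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
In a \emph{problem of rank $j$}, the term $\gamma_Q|\mathbf A_Qw_Q-b_Q|^p$ is replaced by boundedly many terms $\sigma|\Pi w_Q-z(f)|^p$. Here $(\Pi,z)$ has rank $j$, the weight satisfies $0\leq\sigma\leq\gamma_Q$, and the data $z$ form a local family. By the singular value decomposition of $\mathbf A_Q$, the cost $\mathcal C$ is comparable to the cost of a problem of rank $1$ plus a quantity independent of $w$. So it suffices to solve problems of rank $j$. We use downward induction on $j$.

At each anchored cube, add constraints $(\Pi,\Pi\bar w_Q)$ of weight $\gamma_Q$, for all coordinate projections $\Pi$ of rank $j$. This changes the cost by a bounded factor, and the constraints now dominate the anchor terms. Let $(\Pi_Q,z_Q)$ be a constraint of the largest weight $\sigma_Q$ at $Q$, with $\sigma_Q=0$ if there is none. Apply Lemma \ref{scalar}. Given a competitor $v$, we take $e_Q=|\Pi_Qv_Q-z_Q|$, so that $\cD$ is at most the cost of $v$.

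The matrix $\bar\Pi=\int\Pi_Q\,d\nu_\iota(Q)$ has trace $j$ and eigenvalues in $[0,1]$. So its $j$ largest eigenvalues are at least $1/d$. Let $\Pi_\iota$ project onto the span of $j$ corresponding eigenvectors. Define $z_\iota$ in this span by $\bar\Pi z_\iota=\Pi_\iota\int z_Q\,d\nu_\iota(Q)$. Then
\begin{equation}\label{item}
|\Pi_\iota v_Q-z_\iota|\leq d\,\err_\iota(Q).
\end{equation}
By Lemmas \ref{bundle} and \ref{scalar}(a), the vectors $z_\iota$ with $\phi_\iota(Q)>0$ form a local family.

We look for a solution of the form
\[
w_Q=\sum_\iota\phi_\iota(Q)\,\pi_\iota y_Q,\qquad y_Q\in\R^d .
\]
For neighbors $Q,Q'$, and for any constraint $(\Pi,z)$ at $Q$,
\begin{align*}
|w_Q-w_{Q'}|&\leq|y_Q-y_{Q'}|+\sum_{\iota,\iota'}|\phi_\iota(Q)-\phi_\iota(Q')|\,\phi_{\iota'}(Q)\,|\pi_\iota y_Q-\pi_{\iota'}y_Q|,\\
|\Pi w_Q-z|&\leq\sum_\iota\phi_\iota(Q)\,|\pi_\iota y_Q-\pi y_Q| .
\end{align*}
So the cost of $w$ is bounded by $C\sum\gamma_Q|y_Q-y_{Q'}|^p$ plus, at each $Q$, boundedly many terms $C\sigma'|\pi y_Q-\pi'y_Q|^p$. Each term involves a pair of constraints of rank $j$. Its weight $\sigma'\leq\gamma_Q$ is either $\gamma_Q|\phi_\iota(Q)-\phi_\iota(Q')|^p\phi_{\iota'}(Q)^p$ or $\sigma\phi_\iota(Q)^p$. By \eqref{item} and Lemma \ref{scalar}(b), the sum over all these pairs satisfies
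\begin{equation}\label{valid}
\sum\sigma'\big(|\Pi v_Q-z|+|\Pi'v_Q-z'|\big)^p\lesssim\text{cost of }v .
\end{equation}

If $j=d$, take $y=0$. Then Lemma \ref{pair} and \eqref{valid} finish the proof.

If $j<d$, replace each pair by the constraints of Lemma \ref{pair}, with weights $\sigma's_i^p$, and keep the anchor terms. This is a problem of rank $j+1$, and its data are local. By \eqref{valid} and the first bound of Lemma \ref{pair}, the new cost of $v$ is at most a constant times its old cost. Let $y$ be the local solution given by the induction hypothesis. Then $w$ is local. By \eqref{valid} and the second bound of Lemma \ref{pair}, its cost is at most a constant times the cost of $v$.
\end{proof}

The proof introduces only ranges that are at most $\max_\cS\de_Q$, and only sets in the closure of the union of $\cS$ and of the given sets.

\section{Proof of the Main Lemma}\label{sec:ML}

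\subsection{The Base Case}

Let $k=k_*$ and $\e(k_*,B)=\e^*(B)$. Rescale so that $\de_{Q^\circ}=1$. Since $N_{Q^\circ}(f,P)=N_{Q^\circ}(f-P,0)$, it suffices to construct $T_{Q^\circ}(f,0)$. We then put $T_{Q^\circ}(f,P)=P+T_{Q^\circ}(f-P,0)$.

Fix a dyadic length $\de_*\simeq1$ with $100k_*\Lambda\de_*\leq1$. Let $G\in L^{m,p}(10Q^\circ)$ satisfy
\[
Y:=\cE(G,f;10Q^\circ)+|J_{Q^\circ}G|_{Q^\circ}<\infty .
\]
Below, $a$ denotes a sequence with $\|a\|\lesssim Y$, which may change from line to line. Apply Lemma \ref{gauge} on $5Q^\circ$, and let $G'=G-u$. Then $\cE(G',f;5Q^\circ)+\sup|G'|\lesssim Y$, and
\begin{equation}\label{Gcoh}
|[J_QG']^\al_Q|\leq\de_Q^ma_Q\qquad(\al\in\cA,\ Q\text{ a node of }5Q^\circ).
\end{equation}
From now on, nodes and CZ cubes are those of $U=3Q^\circ$. Identify the space $\cH$ of homogeneous polynomials of degree $m-1$ with $\R^d$. Let $v_Q\in\cH$ be the leading part of $J_QG'$. Then $|v_Q-v_{Q'}|\leq\de_Qa_Q$ for neighboring nodes.

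\medskip\noindent\textbf{Step 1: keystone cubes and points.}
Let $Q$ be active, with $\de_Q\leq\de_*$. If an active cube of sidelength $\de_Q/2$ meets $9\Lambda Q$, choose one and call it the next cube after $Q$. Otherwise call $Q$ a \emph{keystone cube}. Two keystone cubes whose $4\Lambda$-fold dilates meet have the same size, because ancestors of active cubes are active. So these dilates have bounded overlap.

Starting from an active node $Q$, we obtain a chain $Q=Q_0,Q_1,\dots$ of next cubes. It ends at a keystone cube $e$, with center $x_e$, or converges to a point $e=x_e$. Call $e=e(Q)$ its \emph{end}. We have $|x_{Q_i}-x_e|\leq10\Lambda\de_{Q_i}$ and $11\Lambda Q_i\subset5Q^\circ$.

To each end we attach an affine map $\cH\to\cP$,
\[
\ell_e(w)=\omega_e(f)+L_ew+w(\cdot-x_e),
\]
where $\omega_e(f)$ and $L_ew$ are polynomials of degree at most $m-2$.

If $e$ is a keystone cube, consider, for $P$ of degree at most $m-2$, the seminorm
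\[
N(f,w,P)=\inf_F\Big\{\de_e^{m-n/p}\cE(F,f;3\Lambda e)+\max_{\al\in\cA}|[J_eF]_e^\al|+|J_eF-P-w(\cdot-x_e)|_e\Big\}.
\]
By (H3), $|P|_e\lesssim N(0,0,P)$. Lemma \ref{sel} gives a linear map $(f,w)\mapsto\omega_e(f)+L_ew$, with $\omega_e$ supported in $\Cl(3\Lambda e)$, such that
\[
|P-\omega_e(f)-L_ew|_e\lesssim N(f,w,P).
\]
Taking $f=0$ and $P=0$, we get $|L_ew|_e\lesssim\de_e^{m-1}|w|$. Taking $F=G'$, and using \eqref{Gcoh} and bounded overlap, we get
\begin{equation}\label{key}
|J_eG'-\ell_e(v_e)|_e\leq\de_e^ma_e .
\end{equation}

If $e$ is a point, let $L_e=0$, and let $\omega_e(f)$ be the Taylor polynomial of $G'$ of degree $m-2$ at $x_e$. We check that it depends only on the germ of $f$ at $x_e$. Let $u$ be the difference of two such functions $G'$, for data that agree near $x_e$. Then $u$ has finite energy $\cE$ near $x_e$. Along the chain, the coefficients $[J_{Q_i}u]^\al_{Q_i}$ with $\al\in\cA$ or $|\al|=m-1$ are $o(\de_{Q_i}^{m-2})$, by \eqref{Gcoh} and \eqref{tele}. By (H3) so are all the others. By \eqref{sob}, the derivatives of $u$ of order at most $m-2$ vanish at $x_e$. Thus $\omega_e$ is well defined, linear, and supported in $\{x_e\}$.

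The family $\omega_{e(Q)}$ is local. Let $r_e$ be the largest sidelength in the chains ending at $e$. Let $A_e$ be the closure of the set of centers of their cubes, together with $3\Lambda e$ if $e$ is a cube. Suppose that a cube $S$ of sidelength $\de\leq r_e$ meets $A_e$. Then one of the following holds:
\begin{itemize}
\item $e$ is a keystone cube with $\de_e\geq\de$ and $S\subset4\Lambda e$;
\item $S$ contains the center of a chain cube of sidelength at least $\de$;
\item the chain starting at sidelength $r_e$ passes through a cube of sidelength $\simeq\de$ within $C\de$ of $S$.
\end{itemize}
A chain cube determines its end, so each alternative leaves boundedly many $e$.

Next we compare $J_QG'$ with $\ell_e(v_Q)$, where $e=e(Q)$. The polynomials $D_i=J_{Q_i}G'-\ell_e(v_{Q_i})$ have degree at most $m-2$. Hence, by \eqref{sob},
\[
|D_i-D_{i+1}|_Q\lesssim(\de_Q/\de_{Q_i})^{m-2}|D_i-D_{i+1}|_{Q_i}\leq\de_Q^{m-2}\de_{Q_i}^2a_{Q_i}.
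\]
The last $D_i$ of a finite chain obeys the same bound, by \eqref{key}. In an infinite chain $D_i\to0$. With $g=\sup a_{Q'}1_{Q'}$ we have $a_{Q_i}\lesssim2^{in/q}\langle g\rangle_{q,CQ}$. Since $n/q<2$, summing over $i$ gives $|D_0|_Q\lesssim\de_Q^m\langle g\rangle_{q,CQ}$.

For a top node put $\ell_Q(w)=w(\cdot-x_Q)$. For any other node put $\ell_Q=\ell_{e(Q^+)}$. Then $\ell_Q(0)$ is a local family, and the linear part $\ell'_Q$ of $\ell_Q$ is independent of $f$. By Lemma \ref{seq}(b),
\begin{equation}\label{lift}
|\ell_Q'w|_Q\lesssim\de_Q^{m-1}|w|,\qquad|J_QG'-\ell_Q(v_Q)|_Q\leq\de_Q^ma_Q .
\end{equation}

\medskip\noindent\textbf{Step 2: anchors.}
Call a node $Q$ \emph{full} if all its dyadic subcubes $Q'$ of sidelength $2^{-N_0}\de_Q$ are nodes. For $P\in\cP$ with leading part $w$, consider the numbers $(P-\ell'_{Q'}w)(x_{Q'})$. Their largest modulus is at least $(c-C2^{-N_0})|P|_Q$ once $N_0$ is large. Fix $N_0$ so that this is at least $c|P|_Q/2$. Then the map sending $P$ to these numbers has a bounded left inverse.

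Apply this left inverse to the numbers $\ell_{Q'}(0)(x_{Q'})$, and let $\bar w_Q(f)$ be the leading part of the result. For top nodes put $\bar w_Q=0$ instead. Call the full nodes and the top nodes anchored. The family $\bar w_Q$ is local, and \eqref{lift} gives
\begin{equation}\label{anch}
|v_Q-\bar w_Q|\leq\de_Qa_Q\qquad(Q\text{ anchored}).
\end{equation}

Let $\cS$ consist of the nodes $Q$ such that $Q\subset300Q'$ and $\frac12\leq\de_Q/\de_{Q'}\leq2$ for some unanchored node $Q'$. Then \eqref{geo} holds. Each unanchored node contains a CZ cube of comparable size, and the CZ cubes are disjoint. So $\cS$ is Carleson.

\medskip\noindent\textbf{Step 3: the leading coefficients.}
The maps $\xi_Q$, for CZ cubes $Q$, form a local family, with sets $\Cl(10Q)$ and ranges $\de_Q$. For a node $Q$ put
\[
n_Q(w)=\de_Q^{1-m}\Big(\sum_{Q'\lra Q}|\ell_Q(w)-\ell_{Q'}(w)|_Q+N_Q\big(0,\ell_Q(w)-\xi_Qf\big)\Big),
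\]
where $Q'$ runs over nodes, and the last term is present only for CZ cubes. We have $N_Q(0,P)\leq|P|_Q$. So by John's theorem, $n_Q(w)\simeq|\mathbf A_Qw-b_Q(f)|$, with $\mathbf A_Q$ and $b_Q$ as in Proposition \ref{first}.

For CZ cubes, bounded overlap gives $N_Q(f,J_QG')\leq\de_Q^ma_Q$. By Lemma \ref{sel},
\begin{equation}\label{tile}
N_Q(f,\xi_Qf)+N_Q(0,J_QG'-\xi_Qf)\leq\de_Q^ma_Q .
\end{equation}
Together with \eqref{lift}, this gives $n_Q(v_Q)\leq\de_Qa_Q$ for all nodes. By \eqref{anch} and Lemma \ref{seq}(a), $\mathcal C(v,f)\lesssim Y^p$.

Let $w_Q(f)$ be given by Proposition \ref{first} for $Q\in\cS$, and put $w_Q=\bar w_Q$ at the other nodes. Then $|w_Q-v_Q|\leq\de_Qa_Q$ at all anchored nodes. If one of two neighboring nodes lies outside $\cS$, both are anchored. Therefore
\begin{equation}\label{wgood}
|w_Q-w_{Q'}|+n_Q(w_Q)\leq\de_Qa_Q\qquad\text{for all nodes }Q\lra Q'.
\end{equation}

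\medskip\noindent\textbf{Step 4: patching.}
Put $R_Q=\ell_Q(w_Q)$, and $F_Q=T_Q(f,R_Q)$ for CZ cubes. By \eqref{lift}, \eqref{tile} and \eqref{wgood},
\[
|R_Q-R_{Q'}|_Q\leq\de_Q^ma_Q\quad(Q\lra Q'),\qquad N_Q(f,R_Q)\leq\de_Q^ma_Q\quad(Q\text{ a CZ cube}).
\]
By \eqref{solv}, Lemma \ref{patch} applies. The patched function $F$ is linear in $f$ and independent of $G$. It satisfies $\|\nabla^mF\|_{L^p(U)}+|J_{Q^\circ}F|_{Q^\circ}\lesssim Y$, and
\[
\int_{U\setminus Z}|F-f|^p\,d\mu\leq\sum_Q\int_{2Q}|F_Q-f|^p\,d\mu\lesssim Y^p .
\]
Summing over ancestors as in \eqref{tele} shows that $\de_Q|w_Q-v_Q|\to0$ as $\de_Q\to0$. By \eqref{lift}, $F=G'$ on $Z$. So $\int_Z|F-f|^p\,d\mu\lesssim Y^p$ as well. Taking the infimum over $G$, we obtain \eqref{solv} for $T_{Q^\circ}(f,0)=F|_{2Q^\circ}$.

It remains to check \eqref{form}. Off $K$,
\[
F=\sum_Q\varphi_Q\Big(\sum_\omega\omega(f)\Phi_\omega+\Psi_Q(R_Q)\Big),
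\]
where $Q$ runs over the CZ cubes and $\omega$ over the assists of $T_Q$. A cube of sidelength $\de$ meets $\Cl(10Q)$ for boundedly many CZ cubes with $\de_Q\geq\de$. So the union of these systems of assists is packed. The family $R_Q$ is local. By Lemma \ref{bundle}, with $V_Q=\Cl(2Q)$ and $s_Q=\de_Q$, each $R_Q$ is a linear function of assists whose sets contain $2Q$. This gives \eqref{form}. All the sets lie in $\Cl(10Q^\circ)$, and all ranges are at most $1$. \qed

\subsection{The Induction Step}

Let $k<k_*$, assume the Main Lemma for $k+1$, and put $\beta=\al_k$. Below we choose a small $\e_1=\e_1(k,B)$. We then put $B'=2B/\e_1$ and
\[
\e(k,B)=\min\{\e^*(B),\ \e(k+1,B),\ \e(k+1,B')\}.
\]
Suppose that $Q^\circ$ satisfies $\mathbf H(k,B,\e(k,B),C_0)$. If $\beta\in\cA$, it satisfies the same hypotheses for $k+1$, and we are done. So assume $\beta\notin\cA$.

Call an active $(k+1)$-interior cube $Q$ \emph{thin} if there is $F\in L^{m,p}(3\Lambda Q)$ with $[J_QF]_Q^\beta=\de_Q^{|\beta|}$ and
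\[
\max_{\al\in\cA\text{ or }\al>\beta}|[J_QF]^\al_Q|+\de_Q^{m-n/p}\cE(F;3\Lambda Q)\leq\e_1\de_Q^{|\beta|}.
\]
We claim that if $Q$ is thin, then every $Q_1\prec Q$ is $C(k+1,B,C_0)$-solvable.

Rescale so that $\de_Q=1$. Apply Lemma \ref{gauge} to $F$, with $U=(\Lambda+1)Q$ and $\de_*=1$. The top nodes are $k$-interior. If $\al\in\cA$ or $\al>\beta$, then $|\partial^\al J_QF|\lesssim\e_1$ on $U$. Also $|\partial^\beta J_QF-\beta!|\lesssim\e_1$ on $U$. In particular $X\lesssim\e_1$. So $h=F-u$ satisfies $\cE(h;U)\lesssim\e_1$, and $|J_{Q'}h-J_QF|_{Q'}\lesssim\e_1$ at the top nodes $Q'$.

Let $Q'$ be an active node. By \eqref{tele}, and since $|\beta|\leq m-2$, the number $\de_{Q'}^{-|\beta|}[J_{Q'}h]^\al_{Q'}$ is $1+O(\e_1)$ for $\al=\beta$, and $O(\e_1)$ for $\al>\beta$. By Lemma \ref{gauge} it is $O(\e_1\de_{Q'}^{m-n/p-|\beta|})=O(\e_1)$ for $\al\in\cA$. If $3\Lambda Q'\subset U$, then (H3) bounds it by $B(1+O(\e_1))$ for $\al<\beta$. These constants depend only on $m,n,p$ and $B$.

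Choose $\e_1$ so small that all these errors, and $\cE(h;U)$, are at most $\min\{1,\e(k+1,B)\}$. For $Q_1\prec Q$ we have $10Q_1\subset U\subset10Q^\circ$. Add $h$, with the exponent $\beta$, to the functions $h_i$. Then $Q_1$ satisfies $\mathbf H(k+1,B,\e(k+1,B),C_0)$ with the same family $\cO$. Here (H3) holds because $\beta$ now belongs to $\cA$. The claim follows from the induction hypothesis.

Let $\cO'$ be the union of $\cO$ and of all cubes $Q_1\prec Q$ with $Q$ thin. This is a closed family of solvable cubes. A $(k+1)$-interior cube $Q\notin\cO'$ is not thin. By homogeneity, every $u\in L^{m,p}(3\Lambda Q)$ therefore satisfies
\[
|[J_Qu]^\beta_Q|\leq\e_1^{-1}\Big(\max_{\al\in\cA\text{ or }\al>\beta}|[J_Qu]^\al_Q|+\de_Q^{m-n/p}\cE(u;3\Lambda Q)\Big).
\]
Together with (H3) for $k$, this gives (H3) for $k+1$ with the constant $B'$. So $Q^\circ$ satisfies $\mathbf H(k+1,B',\e(k+1,B'),C_0')$, with the family $\cO'$, the original functions $h_i$, and $C_0'=\max\{C_0,C(k+1,B,C_0)\}$. A second use of the induction hypothesis shows that $Q^\circ$ is solvable. \qed

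\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation and a dilation, $\supp\mu$ lies in a dyadic cube $Q^\circ$ of sidelength $1$. Put $P=\xi_{Q^\circ}f$. By Lemma \ref{sel}, $N_{Q^\circ}(f,P)\lesssim\|f\|_{\J(\mu)}$. Let $\varphi$ be a smooth cutoff, equal to $1$ on $Q^\circ$ and supported in the interior of $2Q^\circ$. With $T_{Q^\circ}$ from Proposition \ref{all}, define
\[
Tf=P+\varphi\cdot\big(T_{Q^\circ}(f,P)-P\big).
\]
Then \eqref{bound} follows from \eqref{solv} and \eqref{sob}. In particular $Tf=f^*$ on $K$.

Let $\Omega$ consist of the assists of $T_{Q^\circ}$ and the coordinates of $\xi_{Q^\circ}$. To the latter we assign $A_\omega=\R^n$ and $r_\omega=\infty$. Then (1) and (2) follow from \eqref{form}.

For (3), assign to each $x\notin K$ a functional $\omega$ of smallest range among those with $x\in A_\omega$, breaking ties by a fixed enumeration. This partitions $\R^n\setminus K$ into Borel sets $X_\omega$. On $X_\omega$, the function $\nabla^mTf$ involves only functionals of range at least $r_\omega$ whose sets meet $A_\omega$. By packing, there are at most $C$ of these. So $\|\nabla^mTf\|_{L^p(X_\omega)}$ is a seminorm of at most $C$ numbers $\omega'(f)$. By John's theorem it is comparable to the $\ell^p$ norm of at most $C$ linear combinations of them.

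Let $\{\psi_\ell\}$ be the collection of all these combinations. Then $\sum|\psi_\ell(f)|^p\simeq\int_{\R^n\setminus K}|\nabla^mTf|^p$. Since $\nabla^mTf=\nabla^mf^*$ a.e.\ on $K$, we get
\[
(Mf)^p\simeq\int|\nabla^mTf|^p\,dx+\int|Tf-f|^p\,d\mu\simeq\|f\|_{\J(\mu)}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
For $x\notin K$ this follows from (1) and (2). Let $x\in K$ and $\Omega_x=\{\omega:x\in A_\omega\}$. Suppose that $f$ vanishes near $x$, and that $\omega(f)=0$ for all $\omega\in\Omega_x$.

Take a small cube $S$ centered at $x$. A functional of range less than $\de_S$ whose set meets $S$ is supported within $C\de_S$ of $x$, so it vanishes on $f$. Only finitely many other sets meet $S$, and those not containing $x$ miss a neighborhood of $x$. Also $f^*=0$ on $K$ near $x$. Hence $Tf=0$ near $x$.

It follows that, on the space of functions vanishing near $x$, the functional $f\mapsto\partial^\al Tf(x)$ agrees with a linear combination of $\Omega_x$. The difference of the two is supported in $\{x\}$. We add these differences to $\Omega$.
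\end{proof}

\begin{proof}[Proofs of Theorems \ref{finite} and \ref{trace}]
Before defining the $\psi_\ell$, discard each $\omega$ with $\omega=0$ or $\Phi_\omega=0$. There are at most $C$ functionals $\psi_\ell$ for each remaining $\omega$.

If $\mu$ is finite, then $K=\emptyset$. The expansion of $Tf$ is then locally finite on $\R^n$, and all but boundedly many $\Phi_\omega$ are supported in $\supp\varphi$. So $\Omega$ is finite.

If $\supp\mu$ has $N$ points, then $\omega(f)$ depends only on the values of $f$ on $A_\omega\cap\supp\mu$. By bounded overlap, these sets have at most $CN$ points in total, counted with multiplicity. So $\Omega$ has at most $CN$ members, and they have at most $CN$ nonzero coefficients. This proves Theorem \ref{finite}.

For Theorem \ref{trace}, let $\mu(A)=\infty$ if $A$ meets $E$, and $\mu(A)=0$ otherwise. Then $\J(\mu)=L^{m,p}(E)$ with equal seminorms, $K=E$ and $f^*=f$. Apply Theorems \ref{main} and \ref{jets} and the preceding count.
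\end{proof}

\end{document}
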